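\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\qb}{\mathsf q}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ann}{Ann}

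\title[Filtered bases for Grassmannian cohomology]{Filtered bases for ordinary and Lagrangian Grassmannian cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct bases for the subalgebras of ordinary and Lagrangian Grassmannian cohomology generated in bounded degree. Xiong recently determined their Hilbert series over $\Q$ and disproved the two bases that had been conjectured. We show that each subalgebra has an explicit complement spanned by Schubert classes. This holds in characteristic zero and in every characteristic larger than the dimension of the variety, and it implies the Hilbert-series formulas over all these fields. Over $\Q$, we give a closed determinantal formula for one basis adapted to the whole filtration.

We also characterize the subalgebras by first-order differential equations. It follows that no $m$ classes, homogeneous or not, generate a larger subalgebra than the first $m$ standard generators do.
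\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be the cohomology ring of the Grassmannian $\Gr(k,k+\ell)$ or of the Lagrangian Grassmannian $\LG(n,2n)$. A class in $H^{2t}$ is said to have weight $t$. The classes of bounded weight generate an increasing chain of subalgebras of $R$. Schubert classes form a basis of $R$, but in general they do not span the members of this chain.

Reiner and Tudose~\cite[Conjecture~1]{RT} predicted the Hilbert series of the ordinary chain, with the aim of simplifying Hoffman's work on endomorphisms~\cite{Hoffman}. The Polymath Jr.\ group~\cite{Polymath} predicted the Lagrangian series. It also posed the finer problem of finding one basis of $R$ that contains a basis of each subalgebra, and offered two candidates in the ordinary case. Xiong~\cite[Theorems~1.1 and~1.3]{Xiong} proved both Hilbert-series formulas over $\Q$. He also showed that both candidates fail, already for $\Gr(2,7)$~\cite[Theorem~1.4]{Xiong}. We solve the basis problem in the ordinary and Lagrangian cases. The proof does not assume the Hilbert-series formulas, and it extends them to positive characteristic.

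\subsection{Conventions and the ordinary filtration}
Notation for partitions and symmetric functions follows~\cite{Macdonald}, except that $\len(\lambda)$ is the number of parts. Parts are positive, and missing entries are read as zero. Frobenius coordinates are written $(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$.

Let $\kk$ be a field, let $\Lambda$ be the ring of symmetric functions over $\kk$, and let $k,\ell\ge1$. Then
\[
 R=H^{2*}(\Gr(k,k+\ell);\kk)=\Lambda/(e_i:i>k,\ h_i:i>\ell)
\]
has the basis $s_\lambda$, $\lambda\subseteq(\ell^k)$. Let $A_m$ be the subalgebra generated by $e_1,\dots,e_m$. For a nonempty partition with $\lambda_1\le\ell$, define its \emph{level} by
\[
 v(\lambda)=\min\{m\ge1:\ \lambda\text{ has at most $m$ parts of size at most }\ell-m\},
\]
and put $v(\varnothing)=0$. This is the statistic of~\cite[Proposition~8]{RT}. It is called vacancy in~\cite{Polymath}, where it is identified with the largest part of the $\ell$-conjugate of $\lambda$. A \emph{filtered basis} is a homogeneous basis of $R$, indexed like the Schubert basis, whose members of level at most $m$ form a basis of $A_m$ for every $m$.

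\begin{theorem}[Schubert complements]\label{thm:A}
Suppose that the characteristic of $\kk$ is zero or larger than $k\ell$. For $0\le m\le\min(k,\ell)$,
\begin{equation}\label{eq:complement}
 R=A_m\oplus\Span\{s_\lambda:\lambda\subseteq(\ell^k),\ v(\lambda)>m\}.
\end{equation}
Hence, for each $\lambda\subseteq(\ell^k)$, the algebra $A_{v(\lambda)}$ contains exactly one element of the form
$b_\lambda=s_\lambda+\sum_{v(\mu)>v(\lambda)}c_{\lambda\mu}s_\mu$. These elements form a filtered basis.
\end{theorem}

Thus a class in $A_m$ is determined by its Schubert coefficients of level at most $m$, and these coefficients can be prescribed freely. Counting them gives the Reiner--Tudose formula (Corollary~\ref{cor:hilbA}). The theorem fails in every prime characteristic between $k+\ell$ and $k\ell$ (Remark~\ref{rem:sharpA}).

Over $\Q$ there are bases that can be written down directly. Let $\pi_m:\Lambda\to\Q[p_1,\dots,p_m]$ set $p_i=0$ for $i>m$. Let $F^\perp$ be the adjoint of multiplication by $F$ for the Hall pairing. For $\mu=(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$, define the \emph{weighted Giambelli determinant}
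\begin{equation}\label{eq:WA}
 W_\mu=\det\bigl((a_i+b_t+1)\,s_{(a_i|b_t)}\bigr)_{1\le i,t\le d}.
\end{equation}
If $\lambda$ has $j$ parts and level $m\ge1$, put
\begin{equation}\label{eq:fA}
 \mu(\lambda)=(\ell-\lambda_j,\dots,\ell-\lambda_1)+(1^m),\qquad
 f_\lambda=p_m\,\pi_m\bigl(W_{\mu(\lambda)}^\perp\,s_{(\ell^j)}\bigr).
\end{equation}
Put $f_\varnothing=1$. The determinant in \eqref{eq:fA} has order $m$, and $f_\lambda$ does not depend on $k$.

\begin{theorem}[Closed formulas]\label{thm:B}
Let $\kk=\Q$. The images of the $f_\lambda$, $\lambda\subseteq(\ell^k)$, form a filtered basis of $R$. For each fixed $m$, the images of the truncated Schur functions $\pi_m(s_\lambda)$ with $\lambda\subseteq(\ell^k)$ and $v(\lambda)\le m$ also form a basis of $A_m$.
\end{theorem}

\begin{example}
Consider weight eight of $\Gr(2,7)$, where the bases proposed in~\cite{Polymath} fail. The partition $(5,3)$ has level one, and $f_{(5,3)}$ is a multiple of $p_1^8=28s_{(5,3)}+14s_{(4,4)}$. The partition $(4,4)$ has level two, with $\mu(\lambda)=(2,2)$ and $W_{(2,2)}=3s_{(2,2)}-s_{(3,1)}-s_{(2,1,1)}$. Therefore $f_{(4,4)}=p_2\,\pi_2(3s_{(3,3)}-s_{(4,2)})$, and in $R$
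\[
 120f_{(4,4)}=p_1^6p_2+15p_1^2p_2^3-30p_2^4=160s_{(5,3)}-176s_{(4,4)}.
\]
\end{example}

\subsection{The Lagrangian filtration}
Assume that $2\ne0$ in $\kk$. Let $\Gamma\subset\Lambda$ be generated by the coefficients of
\[
 \mathcal Q(z)=\sum_{r\ge0}\qb_rz^r=\prod_i\frac{1+x_iz}{1-x_iz}.
\]
It has a basis of Schur $Q$-functions indexed by strict partitions. The ring $R=H^{2*}(\LG(n,2n);\kk)$ is $\Gamma/(\qb_r:r>n)$, and its Schubert classes are the $Q_\lambda$ with $\lambda_1\le n$~\cite[Section~6]{Pragacz}. Generators of even weight are redundant. In this case we therefore let $A_m$ be generated by $\qb_1,\qb_3,\dots,\qb_{2m-1}$; this is the algebra $\mathcal L_{2m-1}$ of~\cite{Xiong}.

The level is now governed by Dyson's rank $\rk(\lambda)=\lambda_1-\len(\lambda)$. Put
\[
 v(\lambda)=1+\lfloor\rk(\lambda)/2\rfloor\quad(\lambda\ne\varnothing),\qquad v(\varnothing)=0.
\]
For a strict partition $\mu$ and $d=\lceil\len(\mu)/2\rceil$, define
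\begin{equation}\label{eq:WC}
 W_\mu=\det\bigl(B_{\mu_{2i-1}-1,\,\mu_{2t}}\bigr)_{1\le i,t\le d},\qquad
 B_{a,b}=2\sum_{i,t\ge0}\qb_{a-2i}\,\qb_{b-2t}\,p_{2i+2t+1},
\end{equation}
where $\qb_r=0$ for $r<0$. Over $\Q$, let $\pi_m$ set $p_i=0$ for $i>2m-1$, and take adjoints for the usual scalar product on $\Gamma$. Suppose that $\lambda$ has level $m\ge1$ and $\lambda_1=j$. Obtain $\mu(\lambda)$ by adding $(1^{2m-1})$ to the strict partition $\{1,\dots,j\}\setminus\lambda$, and put
\begin{equation}\label{eq:fC}
 f_\lambda=p_{2m-1}\,\pi_m\bigl(W_{\mu(\lambda)}^\perp\,Q_{(j,j-1,\dots,1)}\bigr),\qquad f_\varnothing=1.
\end{equation}

\begin{theorem}[Lagrangian bases]\label{thm:C}
Suppose that the characteristic of $\kk$ is zero, or is odd and larger than $\binom{n+1}2$. For $1\le2m-1\le n$,
\[
 R=A_m\oplus\Span\{Q_\lambda:\lambda_1\le n,\ \rk(\lambda)\ge2m\}.
\]
Over $\Q$, the images of the $f_\lambda$ with $\lambda_1\le n$ form a filtered basis of $R$. The images of the $\pi_m(Q_\lambda)$ with $\lambda_1\le n$ and $\rk(\lambda)<2m$ form a basis of $A_m$.
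\end{theorem}

\subsection{The differential criterion and the proofs}
The two cases are handled together with the notation of Table~\ref{table}. There $L_a=\sum_ix_i^{a+1}\,\partial/\partial x_i$ for $a\ge0$, and $k=n$ in the Lagrangian column.

\begin{table}[ht]
\centering\small
\caption{Notation for the two cases}\label{table}
\begin{tabular}{@{}lll@{}}
\toprule
 & Ordinary & Lagrangian\\
\midrule
Indices & partitions & strict partitions\\
Ring $S$ and basis $\sigma_\lambda$ & $\Lambda$, $s_\lambda$ & $\Gamma$, $Q_\lambda$\\
Special class $g_r$ & $h_r$ & $\qb_r$\\
Top shape $\tau_j$ & $(\ell^j)$ & $(j,j-1,\dots,1)$\\
Complement $\lambda^{\vee j}$ in $\tau_j$ & $(\ell-\lambda_j,\dots,\ell-\lambda_1)$ & $\{1,\dots,j\}\setminus\lambda$\\
Generator $y_i=p_{w_i}$ & $w_i=i$ & $w_i=2i-1$\\
Derivation $\theta_a$ & $L_a$ & $L_{2a}$\\
Statistic $d(\mu)$ & side of the Durfee square & $\lceil\len(\mu)/2\rceil$\\
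\bottomrule
\end{tabular}
\end{table}

The derivations $\theta_a$ descend to $R$ and satisfy $\theta_ay_i=w_iy_{a+i}$. By the chain rule, every $f\in A_m$ solves the equations
\begin{equation}\label{eq:Z}
 \det\bigl(\theta_{a_i}f,\ \theta_{a_i}y_1,\ \dots,\ \theta_{a_i}y_m\bigr)_{0\le i\le m}=0
 \qquad(a_0,\dots,a_m\ge0).
\end{equation}

\begin{theorem}[Differential criterion and arbitrary generators]\label{thm:D}
Assume the hypotheses of Theorem~\ref{thm:A} or~\ref{thm:C}, with $m\ge1$.
\begin{enumerate}
\item The algebra $A_m$ is the full solution space of \eqref{eq:Z} in $R$.
\item For all $u_1,\dots,u_m\in R$, not necessarily homogeneous,
\[
 \dim\kk[u_1,\dots,u_m]\le\dim A_m=
 \begin{cases}\sum_{i=0}^m\binom ki\binom\ell i&\text{in the ordinary case,}\\[2pt]
 \sum_{i=0}^m\binom{n+1}{2i}&\text{in the Lagrangian case.}\end{cases}
\]
\item Equality holds if the $m$ by $m$ matrix of coefficients of $y_1,\dots,y_m$ in $u_1,\dots,u_m$ is invertible. The lowest-weight forms of the elements of $\kk[u_1,\dots,u_m]$ then span $A_m$.
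\end{enumerate}
\end{theorem}

The coefficients in (3) are well defined because $R$ agrees with $\kk[y_1,\dots,y_m]$ in weights up to $w_m$.

The cofactors of the first column in \eqref{eq:Z} are, up to scalars, minors of the Hankel matrix $(y_{a+b+1})$. The determinants $W_\mu$ lie in the ideals of such minors and are triangular in the Schubert basis. A well-chosen combination of the $\theta_a$ then forces every nonzero solution of \eqref{eq:Z} to involve a Schubert class of level at most $m$. This bounds the solution space from above. Differentiating in the last generator bounds $A_m$ from below by the same number.

\subsection{Contributions and earlier work}
The closest work is~\cite{Xiong}. From it we take the idea of differentiating relations in the newest generator, and the resulting dimension estimate~\cite[Theorem~2.3]{Xiong}. There the derivatives are controlled by Jacobian minors, whose ideals are computed through finite coefficient images. Here they are controlled by annihilators of Hankel ideals, and none of the theorems of~\cite{Xiong} is used. The explicit bases in~\cite{Xiong} are adapted to its auxiliary ideals or repair particular two-row components; they are not bases of the $A_m$.

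The ordinary level comes from~\cite{RT,Polymath}. The operators $L_a$ give the familiar action of the positive Witt algebra on symmetric functions; see, for example,~\cite{KR,GL}. Lemma~\ref{lem:hankel} goes back to Gruson and Peskine~\cite{GP}. The matrices in \eqref{eq:WA} and \eqref{eq:WC} are instances of the classical passage from Hankel matrices to Bezoutians. In the Lagrangian case, the bijection of Lemma~\ref{lem:count} is Dyson's map, used by Pak~\cite{Pak} to prove a partition theorem of Fine. The endomorphism problem behind~\cite{RT} was recently settled by Lin~\cite{Lin} with different methods.

Our contribution consists of the upper bound for \eqref{eq:Z}, the Schubert complements, the bases, and the extensions to positive characteristic and arbitrary generators. The bases are not monomial. We do not determine the lexicographic standard monomials, which are also discussed in~\cite{Polymath}, or a minimal presentation of $A_m$.

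\subsection{Organization}
Section~\ref{sec:common} derives all four theorems from three properties of the ring. Section~\ref{sec:A} verifies these properties for ordinary Grassmannians, and Section~\ref{sec:consA} draws consequences. Sections~\ref{sec:C} and~\ref{sec:consC} do the same in the Lagrangian case.

\section{Algebraic tools and a common filtration argument}\label{sec:common}

Put $N=|\tau_k|$. The characteristic of $\kk$ is zero or larger than $N$, and it is not two in the Lagrangian case. Throughout this section, $m\ge1$ is an integer for which $w_1,\dots,w_m$ are nonzero in $\kk$. This includes every $m\ge1$ in the theorems above. All these assumptions persist when $k$ is decreased.

\subsection{The tower of quotients}
For $0\le j\le k$, let $R_j$ be the quotient of $S$ by the span of the $\sigma_\lambda$ with $\lambda\not\subseteq\tau_j$. It is the cohomology ring of $\Gr(j,j+\ell)$ or $\LG(j,2j)$. Thus $R_0=\kk$, $R_k=R$, and $R_j$ surjects onto $R_{j-1}$. We use the same symbol for an element or ideal of $S$ and for its image. By Newton's identities, the $y_i$ generate $R_j$, and $A_m=\kk[y_1,\dots,y_m]\subseteq R$.

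We need two standard facts; see~\cite[Chapter~9]{Fulton}, \cite[Chapters~I and~III]{Macdonald} and~\cite[Section~6]{Pragacz}. Let $\int_j$ extract the coefficient of $\sigma_{\tau_j}$. The first fact is Schubert duality:
\begin{equation}\label{eq:duality}
 \int_j\sigma_\lambda\sigma_\mu=\delta_{\mu,\lambda^{\vee j}}\qquad(\lambda,\mu\subseteq\tau_j).
\end{equation}
Second, the ideal $G_r=(g_c:c>r)$ of $S$ is spanned by the $\sigma_\kappa$ with $\kappa_1>r$, and modulo $G_r$,
\begin{equation}\label{eq:row}
 g_r\sigma_\nu\equiv
 \begin{cases}\sigma_{(r,\nu)}&\text{if $(r,\nu)$ is an index,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For $j\ge1$, let $t_j$ be the first part of $\tau_j$. By \eqref{eq:row},
\begin{equation}\label{eq:restrict}
 f\in R_j\text{ maps to zero in }R_{j-1}\quad\Longleftrightarrow\quad g_{t_j}f=0.
\end{equation}

Write $\bar\mu=(\mu_2,\mu_3,\dots)$. Let $\HH_m\subseteq S$ be the ideal generated by the $m$ by $m$ minors of $(y_{a+b+1})_{a,b\ge0}$, and put $\HH_0=S$. These ideals decrease with $m$. The following three properties are proved in Sections~\ref{sec:A} and~\ref{sec:C}.

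\begin{itemize}
\item[(D)] \emph{Derivations.} Each $\theta_a$ is a homogeneous derivation of $S$ that descends to every $R_j$, and $\theta_ay_i=w_iy_{a+i}$.

\item[(T)] \emph{Triangularity.} The element $W_\mu$ has weight $|\mu|$ and lies in $\HH_{d(\mu)}$. The indices of each weight carry a total order $\prec$ such that $\mu_1<\kappa_1$ implies $\mu\prec\kappa$. For $\mu\subseteq\tau_k$, both $W_\mu$ and $g_{\mu_1}W_{\bar\mu}$ equal a nonzero multiple of $\sigma_\mu$ plus a combination of the $\sigma_\kappa$ with $\kappa\succ\mu$.

\item[(E)] \emph{Euler classes.} Let $1\le j\le k$ and $0\le r<t_j$. The annihilator of $G_r$ in $R_j$ is a principal ideal $(\eta)$, with $\theta_a\eta\in(\eta)$ for all $a$. There is a derivation $\xi\in\sum_aR_j\theta_a$ such that $\xi y_i\in G_r$ for all $i$ and $\xi\eta=c\,g_r\eta$ for some $c\in\kk^\times$.
\end{itemize}

\subsection{Hankel ideals and leading indices}
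\begin{lemma}\label{lem:hankel}
The ideal $\HH_m$ is generated by the determinants $\det(\theta_{a_i}y_t)_{1\le i,t\le m}$.
\end{lemma}
\begin{proof}
Up to the unit $w_1\cdots w_m$, these are the minors on the first $m$ columns. Define an additive map $\phi:\Z[z_1,\dots,z_m]\to S$ by $\phi(\prod z_i^{c_i})=\prod y_{c_i+1}$. The minor on rows $a_i$ and columns $b_t$ is $\phi\bigl(z^a\det(z_i^{b_t})\bigr)$, where $z^a=\prod z_i^{a_i}$. The alternant is divisible by $\det(z_i^{t-1})$. The argument of $\phi$ is therefore an integer combination of polynomials $z^{a'}\det(z_i^{t-1})$, whose images are minors on the first $m$ columns.
\end{proof}

Let $Z_m(R_j)$ be the solution space of \eqref{eq:Z} in $R_j$, and let $N_m(R_j)$ be the annihilator of $\HH_m$ in $R_j$. Both are graded, and both are respected by the maps $R_j\to R_{j-1}$. We omit the argument when $j=k$.

\begin{lemma}\label{lem:euler}
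Let $j\ge1$ and $0\le r<t_j$. If $f\in Z_m(R_j)$ and $fG_r=0$, then $g_rf\,\HH_m=0$.
\end{lemma}
\begin{proof}
Take $\eta$ and $\xi$ from (E), and write $f=\eta u$. Since the $y_i$ generate $R_j$, we have $\xi u\in G_r$. Hence $\xi f=c\,g_rf$. Moreover $\theta_af\in(\eta)$ for all $a$.

By linearity in the first row, the determinant with rows $\xi,\theta_{a_1},\dots,\theta_{a_m}$ and columns $f,y_1,\dots,y_m$ vanishes. Expand it along that row. The cofactor of $\xi y_t\in G_r$ has a column with entries in $(\eta)$, so this term is zero. What remains is $c\,g_rf\det(\theta_{a_i}y_t)=0$. Now apply Lemma~\ref{lem:hankel}.
\end{proof}

The \emph{leading index} of a nonzero homogeneous $f\in R_j$ is the $\prec$-largest $\mu\subseteq\tau_j$ with $\int_jf\sigma_\mu\ne0$. By \eqref{eq:duality}, the class $\sigma_{\mu^{\vee j}}$ occurs in $f$.

\begin{lemma}\label{lem:leading}
Let $\mu$ be the leading index of $f\in R_j$. Then $\int_jfW_\mu\ne0$. In addition:
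\begin{enumerate}
\item if $f\in N_m(R_j)$, then $d(\mu)<m$;
\item if $j\ge1$, $f\in Z_m(R_j)$, and $f$ maps into $N_m(R_{j-1})$, then $d(\bar\mu)<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=\mu_1$. By (T) and the maximality of $\mu$,
\[
 \int_jfW_\mu\ne0,\qquad\int_jf\,g_rW_{\bar\mu}\ne0.
\]
Since $W_\mu\in\HH_{d(\mu)}$, the first relation proves (1). For (2), it suffices in the same way to show that $g_rf\HH_m=0$. If $r=t_j$, this follows from the hypothesis and \eqref{eq:restrict}. Suppose $r<t_j$. Maximality gives $\int_jf\sigma_\kappa=0$ whenever $\kappa_1>r$. These classes span the ideal $G_r$, so $fG_r=0$ by duality. Lemma~\ref{lem:euler} applies.
\end{proof}

\subsection{The index sets}
For $\lambda\subseteq\tau_k$, let $j(\lambda)$ be the least $j$ with $\lambda\subseteq\tau_j$. In both cases the level satisfies
\begin{equation}\label{eq:level}
 v(\lambda)=1+d(\bar\rho),\qquad\rho=\lambda^{\vee j(\lambda)}\qquad(\lambda\ne\varnothing).
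\end{equation}
Indeed, in the ordinary case $d(\bar\rho)<m$ means $\rho_{m+1}<m$. With $j=\len(\lambda)$, this says that $j\le m$ or $\lambda_{j-m}>\ell-m$. In the Lagrangian case $\len(\rho)=\rk(\lambda)$. Also, in both cases, $\mu(\lambda)=\rho+(1^{w_m})$ when $v(\lambda)=m$. Define
\begin{gather*}
 \VV_m=\{\lambda\subseteq\tau_k:v(\lambda)\le m\},\qquad
 \DD_m=\{\lambda\subseteq\tau_k:d(\lambda^{\vee k})<m\},\\
 \MM_{m,j}=\{\mu\subseteq\tau_j:d(\mu)=m>d(\bar\mu)\},
\end{gather*}
and put $\VV_0=\{\varnothing\}$.

\begin{lemma}\label{lem:count}
For $1\le j\le k$, the map $\lambda\mapsto\mu(\lambda)$ is a bijection from $\{\lambda:j(\lambda)=j,\ v(\lambda)=m\}$ to $\MM_{m,j}$. Moreover $\DD_m\subseteq\VV_m$, and the maps $\mu\mapsto\mu^{\vee j}$ give a bijection from $\bigsqcup_{j=1}^k\MM_{m,j}$ to $\VV_m\setminus\DD_m$. Consequently
\begin{equation}\label{eq:count}
 \sum_{\lambda\in\VV_m\setminus\VV_{m-1}}q^{|\lambda|}
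 =q^{w_m}\sum_{\kappa\in\VV_m\setminus\DD_m}q^{|\kappa|}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\rho=\lambda^{\vee j}$. The condition $j(\lambda)=j$ means $\rho_1<t_j$. In the ordinary case, $v(\lambda)=m$ means $\rho_m\ge m-1\ge\rho_{m+1}$, while $\MM_{m,j}$ is defined by $\mu_m\ge m>\mu_{m+1}$. In the Lagrangian case the two conditions are $\len(\rho)\in\{2m-2,2m-1\}$ and $\len(\mu)=2m-1$. In either case, adding $(1^{w_m})$ is a bijection between the two sets.

Now fix a nonempty $\kappa\subseteq\tau_k$, and put $j_0=j(\kappa)$. Set $d_j=d(\kappa^{\vee j})$ for $j\ge j_0$, and set $d_{j_0-1}=v(\kappa)-1$. For $j>j_0$, deleting the first part of $\kappa^{\vee j}$ leaves $\kappa^{\vee(j-1)}$. Together with \eqref{eq:level}, this shows that $d_{j-1}=d(\overline{\kappa^{\vee j}})$ for all $j\ge j_0$. Deleting a first part lowers $d$ by at most one. So the sequence $d_{j_0-1},\dots,d_k$ increases in steps of zero or one.

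We have $\kappa\in\VV_m$ if and only if $d_{j_0-1}<m$, and $\kappa\in\DD_m$ if and only if $d_k<m$. Hence $\DD_m\subseteq\VV_m$, and $\kappa\in\VV_m\setminus\DD_m$ exactly when some $j$ satisfies $d_j=m>d_{j-1}$. That $j$ is unique. The same reasoning applies to $\kappa=\varnothing$ with the sequence $d_0=0,d_1,\dots,d_k$. The composite of the two bijections lowers size by $w_m$, which gives \eqref{eq:count}.
\end{proof}

\subsection{Matching the two bounds}
Let $P_m$ be the polynomial ring in $m$ variables of weights $w_1,\dots,w_m$. Write $F(y)\in A_m$ for the image of $F\in P_m$, and $\partial$ for differentiation in the last variable.

\begin{theorem}\label{thm:common}
Assume \textup{(D)}, \textup{(T)} and \textup{(E)}.
\begin{enumerate}
\item We have $A_m=Z_m$. Taking the Schubert coefficients indexed by $\VV_m$ is an isomorphism $A_m\to\kk^{\VV_m}$.
\item We have $N_m\subseteq A_m$. Taking the Schubert coefficients indexed by $\DD_m$ is an isomorphism $N_m\to\kk^{\DD_m}$.
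\item For $F\in P_m$, one has $F(y)\in A_{m-1}$ if and only if $(\partial F)(y)\in N_m$.
\item An element $f\in A_m$ lies in $N_m$ if and only if $\int_jfW_\mu=0$ for all $1\le j\le k$ and $\mu\in\MM_{m,j}$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The upper bounds.} By Lemma~\ref{lem:leading}(1), the map $N_m\to\kk^{\DD_m}$ is injective. We claim that $Z_m\to\kk^{\VV_m}$ is injective too. Let $f\in Z_m$ be nonzero and homogeneous, and take the least $j$ for which its image in $R_j$ is nonzero. If $j=0$, then $f$ is a scalar, and $\varnothing\in\VV_m$. Otherwise let $\mu$ be the leading index of that image, and put $\lambda=\mu^{\vee j}$. The class $\sigma_\lambda$ occurs in $f$. Since $f$ vanishes in $R_{j-1}$, we have $j(\lambda)=j$. Lemma~\ref{lem:leading}(2) and \eqref{eq:level} give $v(\lambda)\le m$, proving the claim.

\emph{The lower bound.} Suppose $F(y)=0$. Applying $\theta_{a_1},\dots,\theta_{a_m}$ and Cramer's rule gives
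$(\partial F)(y)\det(\theta_{a_i}y_t)=0$. Thus $(\partial F)(y)\in N_m$ by Lemma~\ref{lem:hankel}. Differentiation therefore induces a linear map
\[
 \delta:A_m\longrightarrow A_m/(A_m\cap N_m)
\]
that lowers weight by $w=w_m$ and kills $A_{m-1}$. This map is surjective. Monomials of weight at least $N$ lie in $N_m$. In a monomial of smaller weight, the exponent $e$ of $y_m$ satisfies $e+1\le N$, so the monomial has an antiderivative over $\kk$.

Let $\alpha_m(t)=\dim(A_m)_t$. Let $\beta_m(t)$ and $\gamma_m(t)$ count the indices of size $t$ in $\VV_m$ and $\DD_m$. We prove $\alpha_m(t)=\beta_m(t)$ by induction on $m$ and then on $t$. It holds for $m=0$ and for $t<0$. For the inductive step,
\begin{align*}
 \beta_m(t)\ge\dim(Z_m)_t\ge\alpha_m(t)
 &\ge\alpha_{m-1}(t)+\alpha_m(t-w)-\dim(A_m\cap N_m)_{t-w}\\
 &\ge\beta_{m-1}(t)+\beta_m(t-w)-\gamma_m(t-w)=\beta_m(t).
\end{align*}
The last equality is \eqref{eq:count}. Hence every inequality is an equality. The first two give (1). The third gives $\ker\delta=A_{m-1}$, which is (3). The fourth gives $\dim(A_m\cap N_m)_t=\gamma_m(t)\ge\dim(N_m)_t$ for all $t$, which is (2).

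\emph{The test for $N_m$.} The conditions in (4) are necessary because $W_\mu\in\HH_m$. Conversely, suppose that they hold. We may take $f$ homogeneous. We show by induction on $j$ that its image $f_j$ lies in $N_m(R_j)$. This is clear for $j=0$.

Let $j\ge1$. By (2), applied to $R_j$, there is $u\in N_m(R_j)\subseteq Z_m(R_j)$ of the same weight as $f$ such that $f'=f_j-u$ involves no $\sigma_\lambda$ with $d(\lambda^{\vee j})<m$. Suppose $f'\ne0$. Its leading index $\mu$ then has $d(\mu)\ge m$. The element $f'$ lies in $Z_m(R_j)$ and maps into $N_m(R_{j-1})$. Lemma~\ref{lem:leading}(2) gives $d(\bar\mu)<m$, so $\mu\in\MM_{m,j}$. But then
$\int_jfW_\mu=\int_jf'W_\mu\ne0$, a contradiction. Hence $f_j=u$.
\end{proof}

\subsection{The bases}
\begin{proof}[Proof of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}]
The direct sum decompositions restate Theorem~\ref{thm:common}(1); the case $m=0$ is trivial. They give the existence and uniqueness of $b_\lambda$. The $b_\lambda$ with $\lambda\in\VV_m$ lie in $A_m$ and are unitriangular in the Schubert basis. Their number is $\dim A_m$, so they form a basis.

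Now let $\kk=\Q$, and regard $P_m$ as the subring $\Q[y_1,\dots,y_m]$ of $S$. The scalar product on $S$ is positive definite. The $\sigma_\lambda$ are orthogonal, and so are the monomials in the $y_i$. The adjoint of multiplication by $y_m$ is a positive multiple of $\partial/\partial y_m$~\cite[Sections~I.4, I.5 and~III.8]{Macdonald}. In particular, $\pi_m$ is the orthogonal projection onto $P_m$.

For $F\in P_m$, the number $\langle F,\pi_m\sigma_\lambda\rangle$ is a positive multiple of the coefficient of $\sigma_\lambda$ in $F$. By Theorem~\ref{thm:common}(1), the span of the $\pi_m\sigma_\lambda$, $\lambda\in\VV_m$, has orthogonal complement $\ker(P_m\to A_m)$ in $P_m$. By positivity, this span maps isomorphically onto $A_m$. The number of spanning elements is $\dim A_m$, so they give a basis.

Next let $v(\lambda)=m$ and $j=j(\lambda)$. The element $f_\lambda$ is homogeneous of weight $|\lambda|$. For $F\in P_m$,
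\[
 \langle F,f_\lambda\rangle
 =c\,\langle W_{\mu(\lambda)}\,\partial F,\ \sigma_{\tau_j}\rangle
 =c'\int_jW_{\mu(\lambda)}\,\partial F,
\]
with $c,c'>0$ independent of $F$. Let $U$ be the span of the $f_\lambda$ with $\lambda\in\VV_m\setminus\VV_{m-1}$. By Lemma~\ref{lem:count} and Theorem~\ref{thm:common}(4), $F$ is orthogonal to $U$ exactly when $(\partial F)(y)\in N_m$. By Theorem~\ref{thm:common}(3), this is equivalent to $F(y)\in A_{m-1}$. So $U$ is the orthogonal complement of the kernel of $P_m\to A_m/A_{m-1}$, and it maps isomorphically onto that quotient. Again the number of spanning elements equals the dimension. Induction on $m$ shows that the $f_\lambda$ give a filtered basis.
\end{proof}

\subsection{Arbitrary generators}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
Part (1) is Theorem~\ref{thm:common}(1). The values of $\dim A_m$ are computed in Corollaries~\ref{cor:hilbA} and~\ref{cor:hilbC}.

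For (3), put $C=\kk[u_1,\dots,u_m]$. After an affine change of generators, each $u_i$ has no constant term, and its coefficient of $y_t$ is $\delta_{it}$ for $t\le m$. We arrange, successively in $i$, that $u_i$ has lowest-weight form $y_i$. The other terms of $u_i$ of weight at most $w_i$ are nonlinear monomials in $y_1,\dots,y_{i-1}$. Remove them in order of increasing weight by subtracting the corresponding monomials in $u_1,\dots,u_{i-1}$. This changes neither $C$ nor the linear coefficients.

Let $C^\circ$ be the span of the lowest-weight forms of elements of $C$, so that $\dim C^\circ=\dim C$. If $F$ is homogeneous and $F(y)\ne0$, then $F(y)$ is the lowest-weight form of $F(u)$. Hence $A_m\subseteq C^\circ$. Conversely, each $f\in C$ satisfies
\[
 \det(\theta_{a_i}f,\theta_{a_i}u_1,\dots,\theta_{a_i}u_m)_{0\le i\le m}=0.
\]
The component of least possible weight in this identity is \eqref{eq:Z} for the lowest-weight form of $f$. Thus $C^\circ\subseteq Z_m=A_m$.

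For (2), we may extend $\kk$ to its algebraic closure. The dimension of $\kk[u_1,\dots,u_m]$ is the rank of a finite matrix whose entries are polynomials in the coordinates of the $u_i$. By (3), this rank is $\dim A_m$ on a dense open set of tuples. It is therefore at most $\dim A_m$ everywhere.
\end{proof}

\section{Symmetric functions and weighted Giambelli determinants}\label{sec:A}

We verify (D), (T) and (E) in the ordinary case. All identities in this section hold over $\Z$. We use $k+\ell-1\le k\ell$ to see that certain integers are nonzero in $\kk$.

\subsection{The derivations}
Clearly $L_ap_i=ip_{a+i}$. The operator $L_a$ commutes with restriction to $j$ variables, so it preserves $(e_i:i>j)$. Apply it to $H(z)=\sum h_cz^c=\prod_i(1-x_iz)^{-1}$ and use Newton's identity. This gives
\begin{equation}\label{eq:Lh}
 L_ah_c=\sum_{i=1}^ch_{c-i}\,p_{a+i}=(a+c)h_{a+c}-\sum_{i=1}^ap_i\,h_{a+c-i}.
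\end{equation}
Thus $L_a$ preserves every $G_r$. In particular it descends to $R_j$, which proves (D).

\begin{lemma}
Property \textup{(E)} holds in the ordinary case.
\end{lemma}
\begin{proof}
By \eqref{eq:duality}, the annihilator of $G_r$ in $R_j$ is spanned by the $s_\lambda$ with $\lambda_j\ge\ell-r$. This is the ideal generated by $\eta=e_j^{\ell-r}$. In $j$ variables, $L_a\eta=(\ell-r)p_a\eta$, where $p_0=j$. Put
\[
 \xi=\sum_{a=0}^rh_{r-a}L_a.
\]
By \eqref{eq:Lh}, we have $\xi p_i=i\sum_{a=0}^rh_{r-a}p_{a+i}=iL_{i-1}h_{r+1}\in G_r$. Newton's identity gives
\[
 \xi\eta=(\ell-r)\,\eta\sum_{a=0}^rh_{r-a}p_a=(\ell-r)(j+r)\,h_r\eta.
\]
Both integer factors lie between $1$ and $k+\ell-1$.
\end{proof}

\subsection{Triangularity}
The hook Schur functions have the generating series~\cite[Section~I.3]{Macdonald}
\[
 \frac{H(z)}{H(\zeta)}=1+(z-\zeta)\sum_{a,b\ge0}s_{(a|b)}z^a(-\zeta)^b.
\]
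Apply $z\partial_z+\zeta\partial_\zeta$, use $zH'(z)/H(z)=\sum_{i\ge1}p_iz^i$, and divide by $z-\zeta$. Comparing coefficients gives
\begin{equation}\label{eq:bezoutA}
 (a+b+1)\,s_{(a|b)}=\sum_{i=0}^a\sum_{t=0}^b(-1)^th_{a-i}\,p_{i+t+1}\,e_{b-t}.
\end{equation}
So the matrix on the left is obtained from $(p_{i+t+1})$ by multiplication on both sides by triangular matrices. The Cauchy--Binet formula gives $W_\mu\in\HH_{d(\mu)}$.

For distinct partitions of the same size, write $\mu\lhd\kappa$ if, at the first principal hook where they differ, both the arm and the leg of $\kappa$ are at least as long as those of $\mu$. For $\mu=(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$, put $c_\mu=\prod_i(a_i+b_i+1)$.

\begin{lemma}\label{lem:giambelli}
We have $W_\mu-c_\mu s_\mu\in\Span\{s_\kappa:\mu\lhd\kappa\}$.
\end{lemma}
\begin{proof}
We induct on $d$, the case $d=0$ being trivial. Put $r=a_1+1$ and $u=b_1+1$. The first row of \eqref{eq:WA} lies in $(h_c:c\ge r)$, and the first column lies in $(e_c:c\ge u)$. So every $s_\kappa$ occurring in $W_\mu$ has $\kappa_1\ge r$ and $\len(\kappa)\ge u$. If such a $\kappa$ is not contained in $(r^u)$, then $\mu\lhd\kappa$. It remains to compute in $\Lambda/(h_c:c>r,\ e_c:c>u)$.

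In this quotient, Pieri's rule gives
\[
 s_{(a_1|b)}=h_re_b,\qquad s_{(a|b_1)}=e_uh_a,\qquad h_re_u=0.
\]
A term of the determinant that avoids the upper left entry is therefore divisible by $h_re_u$. Hence
\[
 W_\mu=(a_1+b_1+1)\,s_{(a_1|b_1)}\,W_{\mu^\circ},
\]
where $\mu^\circ$ is obtained by deleting the first principal hook.

The class $s_{(a_1|b_1)}=e_uh_{r-1}=h_re_{u-1}$ annihilates $h_c$ for $c\ge r$ and $e_c$ for $c\ge u$. It thus annihilates $s_\nu$ unless $\nu\subseteq((r-1)^{u-1})$. For $\nu=(\alpha\,|\,\beta)$ inside this rectangle, the same expansion of the usual Giambelli determinant gives
$s_{(a_1|b_1)}s_\nu=s_{(a_1,\alpha|b_1,\beta)}$. Adjoining a common first hook preserves $\lhd$. The inductive hypothesis for $\mu^\circ$ completes the proof.
\end{proof}

\begin{proposition}
Property \textup{(T)} holds in the ordinary case.
\end{proposition}
\begin{proof}
Let $\prec$ be the lexicographic order on the sequences $(\mu_1,\mu_1',\mu_2,\mu_2',\dots)$. Then $\mu\lhd\kappa$ implies $\mu\prec\kappa$. Also $c_\mu\ne0$ for $\mu\subseteq(\ell^k)$, since its factors are at most $k+\ell-1$. Lemma~\ref{lem:giambelli} gives the assertion about $W_\mu$.

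Put $r=\mu_1$. By \eqref{eq:row} and Lemma~\ref{lem:giambelli}, the product $h_rW_{\bar\mu}$ equals $c_{\bar\mu}s_\mu$, plus an element of $G_r$, plus a combination of the $s_{(r,\nu)}$ with $\bar\mu\lhd\nu$ and $\nu_1\le r$. The indices occurring in $G_r$ have first part larger than $r$, so they follow $\mu$. The sequence attached to $(r,\nu)$ begins
\[
 (r,\ \nu_1'+1,\ \nu_1,\ \dots,\ \nu_r'+1,\ \nu_r).
\]
At the first hook where $\bar\mu$ and $\nu$ differ, both relevant entries weakly increase and one increases strictly. Hence $(r,\nu)\succ\mu$.
\end{proof}

\section{Consequences for ordinary Grassmannians}\label{sec:consA}

\begin{corollary}[Hilbert series]\label{cor:hilbA}
In characteristic zero or larger than $k\ell$, and for $1\le m\le\min(k,\ell)$,
\[
 \Hilb(A_m/A_{m-1};q)=q^m\gb\ell m\sum_{i=0}^{k-m}q^{i(\ell-m+1)}\gb{m+i-1}i.
\]
In particular, $\dim A_m/A_{m-1}=\binom km\binom\ell m$.
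\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:common}(1) and Lemma~\ref{lem:count}. The complements of the members of $\MM_{m,m+i}$ consist of $i$ entries in $[\ell-m+1,\ell]$ followed by $m$ entries in $[0,\ell-m]$. The two groups are independent. They contribute $q^{i(\ell-m+1)}\gb{m+i-1}i$ and $\gb\ell m$, respectively.
\end{proof}

For $\kk=\Q$ this is \cite[Theorem~1.1]{Xiong}.

\begin{remark}[The characteristic bound]\label{rem:sharpA}
In $R$, the series $\sum_{i\ge1}p_iz^i=zH'(z)H(z)^{-1}$ is a polynomial of degree at most $k+\ell$. Its coefficient in that degree is $\pm\ell h_\ell e_k=0$. So $p_i=0$ for $i\ge k+\ell$. If $\kk$ has characteristic $\chi$ with $k+\ell\le\chi\le k\ell$, then $p_1^\chi=p_\chi=0$. Thus $A_1$ vanishes in weight $k\ell$, and both Theorem~\ref{thm:A} and Corollary~\ref{cor:hilbA} fail.
\end{remark}

\begin{corollary}[A basis of the relations]\label{cor:stableA}
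Let $1\le m\le\ell$. The polynomials $\pi_m(s_\lambda)$ with $\lambda_1\le\ell$ and $v(\lambda)\le m$ form a basis of $P_m=\Q[p_1,\dots,p_m]$. For every $k$, the members of the Hall-dual basis whose indices have more than $k$ parts form a basis of the kernel of $P_m\to H^{2*}(\Gr(k,k+\ell);\Q)$.
\end{corollary}
\begin{proof}
In weight $t$, choose $k\ge\max(t,m)$. Then $R$ agrees with $\Q[h_1,\dots,h_\ell]$ in that weight, so $P_m\to A_m$ is bijective there. Theorem~\ref{thm:B} gives the first assertion. For arbitrary $k$, Theorem~\ref{thm:common}(1) shows that $F\in P_m$ is in the kernel exactly when $\langle F,\pi_ms_\lambda\rangle=0$ for all $\lambda\in\VV_m$.
\end{proof}

\begin{corollary}[$K$-theory]
Let $\mathcal E$ be the dual tautological bundle on $\Gr(k,k+\ell)$, and let $1\le m\le\min(k,\ell)$. The classes of $\mathcal E,\bigwedge^2\mathcal E,\dots,\bigwedge^m\mathcal E$ generate a subalgebra of $K^0(\Gr(k,k+\ell))\otimes\Q$ of dimension $\sum_{i=0}^m\binom ki\binom\ell i$.
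\end{corollary}
\begin{proof}
The Adams operations $\psi^1\mathcal E,\dots,\psi^m\mathcal E$ generate the same subalgebra. The Chern character is an isomorphism onto $R$, and it sends $\psi^i\mathcal E$ to $k+\sum_{t\ge1}i^tp_t/t!$. The matrix $(i^t/t!)_{1\le i,t\le m}$ is invertible, so Theorem~\ref{thm:D}(3) applies.
\end{proof}

\section{Schur $Q$-functions and Bezoutian minors}\label{sec:C}

We now verify (D), (T) and (E) in the Lagrangian case. The identities in this section hold over $\Z[1/2]$.

\subsection{The derivations}
We have $z\mathcal Q'(z)=2\mathcal Q(z)\sum_{i\text{ odd}}p_iz^i$. Applying $L_{2a}$ to the product defining $\mathcal Q$ gives
\begin{equation}\label{eq:Lq}
 L_{2a}\qb_c=2\sum_{\substack{i\le c\\i\text{ odd}}}\qb_{c-i}\,p_{2a+i}
 =(2a+c)\qb_{2a+c}-2\sum_{\substack{i<2a\\i\text{ odd}}}p_i\,\qb_{2a+c-i}.
\end{equation}
Thus $L_{2a}$ preserves $\Gamma$ and each $G_r$. Since $R_j=\Gamma/G_j$, this proves (D). The formula also shows that $L_{2a}\qb_c\in G_c$ for $a\ge1$.

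\begin{lemma}
Property \textup{(E)} holds in the Lagrangian case.
\end{lemma}
\begin{proof}
Put $\eta=\qb_j\qb_{j-1}\cdots\qb_{r+1}$. Iterating \eqref{eq:row} in $R_j$ shows that $\eta Q_\nu=Q_{(j,\dots,r+1,\nu)}$ if $\nu_1\le r$, and that $\eta Q_\nu=0$ otherwise. By \eqref{eq:duality}, the ideal $(\eta)$ is therefore the annihilator of $G_r$.

In the same way $\qb_j\cdots\qb_{c+1}$ annihilates $G_c$. Since $L_{2a}\qb_c\in G_c$, the product rule gives $L_{2a}\eta=0$ for $a\ge1$. Also $L_0\eta=e\eta$, where $e=j+\dots+(r+1)$ satisfies $1\le e\le N$. Put
\[
 \xi=\sum_{0\le2a\le r}\qb_{r-2a}L_{2a}.
\]
Then $\xi\eta=e\,\qb_r\eta$. For odd $i$, formula \eqref{eq:Lq} gives $\xi p_i=\frac i2L_{i-1}\qb_{r+1}\in G_r$.
\end{proof}

\subsection{Triangularity}
By \eqref{eq:WC} and Cauchy--Binet, $W_\mu\in\HH_{d(\mu)}$. The symmetric matrix $(B_{a,b})$ has generating series
\[
 \sum_{a,b\ge0}B_{a,b}z^a\zeta^b
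 =2\mathcal Q(z)\mathcal Q(\zeta)\sum_{i,t\ge0}p_{2i+2t+1}z^{2i}\zeta^{2t}
 =\frac{z^2\mathcal Q'(z)\mathcal Q(\zeta)-\zeta^2\mathcal Q'(\zeta)\mathcal Q(z)}{z^2-\zeta^2}.
\]
Expanding in powers of $\zeta/z$, we obtain
\begin{equation}\label{eq:bezoutC}
 B_{a,b}=(a+1)\qb_{a+1}\qb_b+\sum_{t=1}^bn_t\,\qb_{a+1+t}\qb_{b-t}
\end{equation}
for certain integers $n_t$ depending on $a$ and $b$.

Let $\prec$ be the lexicographic order on partitions. It is compatible with taking unions of parts. For any partition $\nu$, the monomial $\qb_\nu=\prod_i\qb_{\nu_i}$ is a combination of the $Q_\kappa$ with $\kappa\succeq\nu$. If $\nu$ is strict, the coefficient of $Q_\nu$ is one. These facts follow from the Pfaffian formula and the relation $\mathcal Q(z)\mathcal Q(-z)=1$~\cite[Section~III.8]{Macdonald}.

\begin{proposition}
Property \textup{(T)} holds in the Lagrangian case.
\end{proposition}
\begin{proof}
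Put $c_\mu=\mu_1\mu_3\cdots\mu_{2d-1}$. This is nonzero in $\kk$ when $\mu_1\le n$. We show that
\begin{equation}\label{eq:triC}
 W_\mu\in c_\mu\qb_\mu+\Span\{\qb_\nu:\nu\succ\mu\}.
\end{equation}
Expand the entries on and above the diagonal by \eqref{eq:bezoutC}. For entries below the diagonal, first use $B_{a,b}=B_{b,a}$. The $i$th diagonal entry is $\mu_{2i-1}\qb_{\mu_{2i-1}}\qb_{\mu_{2i}}$ plus larger monomials. So the identity permutation contributes $c_\mu\qb_\mu$ plus larger monomials.

Consider another permutation, and let $i$ be the least index that it moves. The first $i-1$ diagonal entries contribute monomials at least $\qb_{(\mu_1,\dots,\mu_{2i-2})}$. The entry chosen in row $i$ is above the diagonal and supplies a factor $\qb_c$ with $c\ge\mu_{2i-1}$. The entry chosen in column $i$ is below the diagonal and supplies a factor $\qb_{c'}$ with $c'>\mu_{2i}$. Since $\mu_{2i-1}>\mu_{2i}$, the remaining entries together contribute monomials strictly larger than $\qb_{(\mu_{2i-1},\mu_{2i},\dots)}$. This proves \eqref{eq:triC}.

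Applying \eqref{eq:triC} to $\bar\mu$ and multiplying by $\qb_{\mu_1}$ shows that $\qb_{\mu_1}W_{\bar\mu}$ is $c_{\bar\mu}\qb_\mu$ plus larger monomials. Both assertions of (T) follow on passing to the $Q$-basis.
\end{proof}

This completes the proofs of the theorems in the introduction.

\section{Consequences for Lagrangian Grassmannians}\label{sec:consC}

\begin{corollary}[Hilbert series]\label{cor:hilbC}
Under the hypotheses of Theorem~\ref{thm:C}, put $w=2m-1$. Then
\[
 \Hilb(A_m/A_{m-1};q)=q^w\sum_{i=0}^{n-w}q^{\binom{i+1}2}\gb{w+i}w.
\]
In particular, $\dim A_m/A_{m-1}=\binom{n+1}{2m}$.
\end{corollary}
\begin{proof}
The complements of the members of $\MM_{m,w+i}$ are the strict partitions with $i$ parts, each at most $w+i$. Apply Theorem~\ref{thm:common}(1) and Lemma~\ref{lem:count}.
\end{proof}

For $\kk=\Q$ this is \cite[Theorem~1.3]{Xiong}.

\begin{remark}[The characteristic bound]
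In $R$, the polynomial $2\sum_{i\text{ odd}}p_iz^i=z\mathcal Q'(z)\mathcal Q(-z)$ has degree at most $2n$. In characteristic $\chi$ with $2n<\chi\le\binom{n+1}2$, we therefore have $p_1^\chi=p_\chi=0$. Theorem~\ref{thm:C} then fails for $m=1$.
\end{remark}

\begin{corollary}[A basis for the odd power sums]
For odd $w\ge1$, set $p_i=0$ for $i>w$ in the Schur $Q$-functions of Dyson rank at most $w$. The resulting polynomials form a basis of $\Q[p_1,p_3,\dots,p_w]$. For every $n$, the members of the dual basis whose indices have first part larger than $n$ form a basis of the kernel of the map to $H^{2*}(\LG(n,2n);\Q)$.
\end{corollary}
\begin{proof}
The map $\Gamma\to R$ is bijective in weights at most $n$. Argue as in Corollary~\ref{cor:stableA}, using Theorem~\ref{thm:C}.
\end{proof}

Comparing dimensions for $w$ and $w-2$ recovers Fine's theorem~\cite{Pak}: the strict partitions of a positive integer with rank $w-1$ or $w$ are as numerous as its partitions into odd parts with largest part $w$.

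\end{document}
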